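\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{$L^2$ cohomology and parabolicity: the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ have an end $dt^2+h_t$. We show that its $L^2$ harmonic forms compute the image of compactly supported cohomology in ordinary cohomology when the reciprocal of the weak $L^{n-1}$ norm of the distortion of $h_t$ is not integrable. This improves a theorem of G.~Carron, which requires monotonicity and an $L^\infty$ bound. Both the exponent and the integral condition are sharp. For nondecreasing $h_t$, parabolicity alone suffices in degrees $0,1,n-1,n$ and in no other degree: there are examples with cross-sections of bounded volume and infinite-dimensional $L^2$ cohomology in all degrees from $2$ to $n-2$.
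\end{abstract}
\maketitle

\section{Introduction}

For a complete, connected, oriented Riemannian manifold $(M^n,g)$, set
$$\cH^k(M)=\{\alpha\in L^2(\Lambda^kT^*M):\ d\alpha=0,\ d^*\alpha=0\}.$$
On a closed manifold this is the de Rham cohomology. In general, as M.~Anderson observed \cite{An}, it contains a copy of $I^k=\ima[H^k_c(M)\to H^k(M)]$. We ask when it contains nothing more, that is, when
\begin{equation}\label{iso}
\alpha\mapsto[\alpha]\ \text{ is an isomorphism from $\cH^k(M)$ onto $I^k$.}
\end{equation}
For $1$-forms on a surface of finite type, this happens exactly when the surface is parabolic. In higher dimension \eqref{iso} is known for cylindrical ends \cite{APS}, for $b$-metrics with a corner of codimension two \cite{Mu}, for parabolic flat ends \cite{C1} and for fibred boundary metrics over a circle \cite{HHM}.

G.~Carron \cite{C2} unified these results in the following setting, which will also be ours. Outside a compact domain $D$ with boundary $\Sigma$, the manifold is
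$$\big((0,\infty)\times\Sigma,\ dt^2+h_t\big),$$
where $(h_t)_{t\ge0}$ is a smooth family of metrics. We take $n\geq 3$ and put
$$J_t=\frac{d\vol_{h_t}}{d\vol_{h_0}},\qquad L(t)=\vol(\Sigma,h_t),\qquad j(t)=\max_\Sigma\Big(J_t\int_0^t\frac{ds}{J_s}\Big).$$
His theorem gives \eqref{iso} under three hypotheses: $h_t$ is nondecreasing, $\int_1^\infty dt/L=\infty$, and $\int_1^\infty dt/j=\infty$.\footnote{In the arXiv version of \cite{C2} the last integral starts at $0$, where $j(t)\sim t$. Divergence at infinity is what the proof uses.} The second implies parabolicity, while the third is a pointwise bound on $J_t$. Two questions remain:
\begin{itemize}
\item[i)] How much control of $h_t$ does \eqref{iso} require?
\item[ii)] For a nondecreasing family, is parabolicity enough, as it is for surfaces?
\end{itemize}

Let $\lambda_1^2,\dots,\lambda_{n-1}^2$ be the eigenvalues of $h_t$ with respect to $h_0$. We call
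$$K_t=\prod_i\max(\lambda_i,\lambda_i^{-1})$$
the \emph{distortion} of $h_t$. If $h_t\ge h_0$, then $K_t=J_t$. Function spaces on $\Sigma$ always refer to $h_0$, and $\|f\|_{L^{p,\infty}}=\sup_{s>0}s\,\vol\{|f|>s\}^{1/p}\le\|f\|_{L^p}$.

\begin{theo}\label{A}
Let $(h_t)$ be any family, monotone or not, such that
$$\int_1^\infty\frac{dt}{\|K_t\|_{L^{n-1,\infty}}}=\infty .$$
Then \eqref{iso} holds in every degree.
\end{theo}

Since $j(t)\ge c\max J_t$ for $t\ge1$, this contains Carron's theorem. It places no restriction on the growth of $\max J_t$. For instance, if $\rho$ is the $h_0$-distance to a point of $\Sigma$, it applies whenever $K_t\le C(1+t)/\rho$.

The next two theorems answer the second question in every degree.

\begin{theo}\label{B}
Suppose that $h_t\ge h_0$ for all $t$ and that $M$ is parabolic. Then the image of $\cH^k(M)\to H^k(M)$ is $I^k$ for every $k$, and \eqref{iso} holds for $k\in\{0,1,n-1,n\}$. In particular it holds in every degree if $n=3$.
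\end{theo}

\begin{theo}\label{C}
Let $M$ have dimension $n\ge4$ and a cylindrical end $dt^2+h_0$, and let $\rho$ be the $h_0$-distance to a point $o\in\Sigma$. Let $\omega>0$ be any function with $\lim_{r\to0}\omega(r)=\infty$, and let $F>0$ be any nondecreasing function on $[0,\infty)$ with $\int_0^\infty dt/F<\infty$. There is a smooth nondecreasing family $(h_t)$, equal to $h_0$ for small $t$, such that
\begin{itemize}
\item[a)] $J_t\le1+\omega(\rho)/\rho$ on $\Sigma\setminus\{o\}$ for all $t$;
\item[b)] $\|J_t-1\|_{L^{n-1}}\le F(t)$ for all $t$;
\item[c)] with the metric $dt^2+h_t$ on the end, $\dim\cH^k(M)=\infty$ for all $2\le k\le n-2$.
\end{itemize}
\end{theo}

Take $\omega(r)=1+|\log r|$. Then $J_t$ stays bounded in $L^p$ for every $p<n-1$, so the exponent in Theorem~\ref{A} cannot be lowered. In particular $L$ is bounded, so $M$ has linear volume growth and is parabolic. More precisely, the bound $J_t\le C/\rho$ implies \eqref{iso} for nondecreasing families, and by a) the constant $C$ cannot be replaced by any function of $\rho$ tending to infinity at $0$. By b), the divergence condition cannot be relaxed either.

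For polynomial bounds we obtain the exact range. Carron's theorem covers $b\le1$.

\begin{coro}\label{D}
Let $2\le k\le n-2$ and $0\le a\le b$. Property \eqref{iso} holds for all nondecreasing families with $L(t)=O(t^a)$ and $\max J_t=O(t^b)$ if and only if
$$a+(n-2)\,b\le n-1 .$$
\end{coro}

As in \cite{C2}, curvature plays no role in these statements, and we claim no curvature bound for our examples.

\section{$L^2$ cohomology and ordinary cohomology}

This section uses only duality. The facts recalled here are proved in \cite[\S1]{C3}. The reduced $L^2$ cohomology $H^k_2(M)$ is the quotient of the closed $L^2$ forms by the closure of $dC_0^\infty(\Lambda^{k-1}T^*M)$. Orthogonal projection identifies it with $\cH^k(M)$, and does not change the de Rham class of a smooth closed $L^2$ form. The pairing
\begin{equation}\label{pair}
H_2^k(M)\times H_2^{n-k}(M)\to\R,\qquad(\alpha,\gamma)\mapsto\int_M\alpha\wedge\gamma
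\end{equation}
is well defined, and the Hodge star shows that it is nondegenerate.

Recall also that $M$ is parabolic if it has no positive Green function. Equivalently \cite{Gr}, there are $\chi_l\in C_0^\infty(M)$ with
\begin{equation}\label{cut}
0\le\chi_l\le1,\qquad\chi_l\to1\text{ locally uniformly},\qquad\|d\chi_l\|_{L^2}\to0 .
\end{equation}

Let $M$ be as in the introduction. Denote by $V^k$ the image of the restriction map $\cH^k(M)\to H^k(\Sigma)$. Denote by $\cN^k$ the space of $\alpha\in\cH^k(M)$ such that $\alpha$ is exact on $M$ and $*\alpha$ is exact on $\Sigma$. Elements of $\cH^0(M)$ are constant, so $\cN^0=\cN^n=\{0\}$.

\begin{lem}\label{dec}
The image of $\cH^k(M)\to H^k(M)$ contains $I^k$, with quotient $V^k$. Its kernel is isomorphic to $V^{n-k}\oplus\cN^k$. Hence \eqref{iso} holds if and only if $V^k$, $V^{n-k}$ and $\cN^k$ vanish.
\end{lem}

\begin{proof}
Harmonic projection of compactly supported closed forms shows that the image contains $I^k$. Since $I^k=\ker[H^k(M)\to H^k(\Sigma)]$, the quotient is $V^k$.

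Let $\cE\subset\cH^k(M)$ be the subspace of exact forms, and let $\mathcal C$ be the image of $H_c^{n-k}(M)$ in $\cH^{n-k}(M)$, which is finite-dimensional. By Poincar\'e duality, $\alpha\in\cH^k(M)$ is exact if and only if $*\alpha\perp\mathcal C$. Thus $\cH^{n-k}(M)=*\cE\oplus\mathcal C$. The elements of $\mathcal C$ are exact on $\Sigma$, so $\alpha\mapsto[*\alpha|_\Sigma]$ maps $\cE$ onto $V^{n-k}$. Its kernel is $\cN^k$.
\end{proof}

The pairing \eqref{pair} also removes the special hypotheses from the other two theorems of \cite{C2}, on compact perturbations of nilpotent groups and symmetric spaces. The following statement is elementary and may be known to specialists; compare \cite{LT} for $k=1$. It is not used later.

\begin{prop}
Let $X=X_1\#X_2$ be a connected sum of complete manifolds of dimension $n\ge3$, the metrics being unchanged outside a compact set. For $1\le k\le n-1$,
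$$H^k_2(X)\simeq H_2^k(X_1)\oplus H_2^k(X_2)\oplus\R^e,$$
where $e=1$ if $k\in\{1,n-1\}$ and neither $X_i$ is closed or parabolic, and $e=0$ otherwise.
\end{prop}

\begin{proof}
By duality we may take $k\le n-2$. Every class of positive degree on $X_i$ has a representative vanishing near the removed ball. Call a class on $X$ \emph{split} if it has a representative vanishing near the neck $\mathbb S^{n-1}$. All classes of degree $1,\dots,n-2$ are split. A class of degree $n-1$ is split if and only if its integral over the neck is zero.

Cut a closed $L^2$ $k$-form vanishing near the neck into its two halves. By \eqref{pair}, both halves are trivial if and only if the form pairs to zero with all split classes of degree $n-k$. So cutting defines a surjection $H^k_2(X)\to H_2^k(X_1)\oplus H_2^k(X_2)$. Its kernel is a line if $k=1$ and some class of degree $n-1$ is not split, and is zero otherwise.

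If one $X_i$ is closed or parabolic, Stokes' formula and \eqref{cut} show that all classes of degree $n-1$ are split. Otherwise let $G_i$ be the minimal Green function of $X_i$, with pole in the removed ball. Away from the poles the forms $*dG_i$ are closed and $L^2$, with flux $\pm1$. With suitable signs they glue to a class which is not split.
\end{proof}

For example, let $M$ be isometric at infinity to the disjoint union of $X_1,\dots,X_b$, where each $X_i$ is $\R^n$ with an arbitrary complete nonparabolic metric. Induction on $b$ gives $H_2^k(M)\simeq H^k_c(M)\oplus\bigoplus_iH_2^k(X_i)$ for $1\le k\le n-2$.

\section{$L^2$ cohomology and parabolicity}

From now on $m=n-1$ and $D_t=D\cup([0,t]\times\Sigma)$. We write $\|\cdot\|_t$ for the $L^2$ norm of forms on $(\Sigma,h_t)$, and $\alpha_t$ for the pull-back of $\alpha$ to $\{t\}\times\Sigma$. Then
\begin{equation}\label{slice}
\int_{M\setminus D}|\alpha|^2\,d\vol=\int_0^\infty\big(\|\alpha_t\|_t^2+\|(*\alpha)_t\|_t^2\big)\,dt .
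\end{equation}

\subsection{A vanishing result}
In \cite{C2} a primitive is obtained by integrating along the rays. We choose one on each cross-section instead. Bounding the energy by a boundary term is a classical method; see \cite{MMV} for differential forms. Here the boundary term is a helicity, and its estimate by an eigenvalue is Arnold's inequality \cite[Ch.~III]{AK}.

For $1\le k\le m$, let $\mu_k(t)$ be the first eigenvalue of the Hodge Laplacian of $(\Sigma,h_t)$ on exact $k$-forms. Thus $\mu_k(t)^{-1/2}$ is the least $C$ such that every exact $k$-form $a$ has a primitive $b$ with $\|b\|_t\le C\|a\|_t$. It depends continuously on $t$.

\begin{prop}\label{spec}
If $\int_1^\infty\sqrt{\mu_k(t)}\,dt=\infty$, then $\cN^k=\{0\}$. In particular $\cH^k(M)\simeq I^k\oplus V^k\oplus V^{n-k}$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $\alpha=d\beta\in\cN^k$. Stokes' formula gives
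$$E(t):=\int_{D_t}|\alpha|^2\,d\vol=\int_\Sigma\beta_t\wedge(*\alpha)_t .$$
Since $(*\alpha)_t$ is exact, $\beta_t$ may be replaced in this integral by any primitive of $\alpha_t$. Therefore
$$\sqrt{\mu_k(t)}\,E(t)\le\|\alpha_t\|_t\,\|(*\alpha)_t\|_t .$$
The right side is integrable by \eqref{slice}. As $E$ is nonnegative and nondecreasing, it must vanish.
\end{proof}

\begin{rem}
For $h_t=f(t)^2h_0$ the hypothesis reads $\int_1^\infty dt/f=\infty$. On rotationally symmetric manifolds this is Dodziuk's necessary and sufficient condition for finiteness in the middle degree \cite{Do}.
\end{rem}

\subsection{End of the proof of Theorem \ref{A}}
Put $\Lambda(t)=\|K_t\|_{L^{m,\infty}}$. Constants in this subsection do not depend on $t$.

\begin{lem}\label{sob}
Every smooth form $\eta$ on $\Sigma$ satisfies
$$\|\eta\|_t^2\le C\Lambda(t)\|\eta\|^2_{H^{1/2}}\qquad\text{and}\qquad\|\eta\|^2_{H^{-1/2}}\le C\Lambda(t)\|\eta\|_t^2 .$$
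\end{lem}

\begin{proof}
At a given point, in an $h_0$-orthonormal frame which diagonalizes $h_t$,
$$|\eta|^2_{h_t}\,J_t=\sum_I\eta_I^2\prod_{i\notin I}\lambda_i\prod_{i\in I}\lambda_i^{-1}\le K_t\,|\eta|^2_{h_0}.$$
We use the Sobolev--Lorentz embedding $H^{1/2}\subset L^{2m/(m-1),2}$, valid for $m\ge2$ \cite{Pe}. With $u^*$ the decreasing rearrangement of $|u|$, it states that
$$\int_0^\infty s^{-1/m}u^*(s)^2\,ds\le C\|u\|^2_{H^{1/2}} .$$
Since $K_t^*(s)\le\Lambda(t)s^{-1/m}$, the Hardy--Littlewood rearrangement inequality yields $\int_\Sigma K_tu^2\,d\vol_{h_0}\le C\Lambda(t)\|u\|^2_{H^{1/2}}$. Applying this to the components of $\eta$ in a fixed finite atlas, with a partition of unity, gives the first inequality. The second follows by duality, because $|\int_\Sigma\eta\wedge\zeta|\le\|\eta\|_t\|\zeta\|_t$.
\end{proof}

Let $\mathcal G$ be the Green operator of the Hodge Laplacian of $h_0$. If $a$ is exact, then $b=d^*_{h_0}\mathcal Ga$ is a primitive of $a$, and $\|b\|_{H^{1/2}}\le C\|a\|_{H^{-1/2}}$ by ellipticity. The lemma gives $\|b\|_t\le C\Lambda(t)\|a\|_t$. Thus $\sqrt{\mu_k(t)}\ge c/\Lambda(t)$, and every $\cN^k$ vanishes by Proposition~\ref{spec}.

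For $V^k$ we argue as in \cite{C2}. Let $\alpha\in\cH^k(M)$ and let $\eta$ be a closed $(m-k)$-form on $\Sigma$. The number $c=\int_\Sigma\alpha_t\wedge\eta$ does not depend on $t$, and the lemma gives $c^2/\Lambda(t)\le C_\eta\|\alpha_t\|_t^2$. Integration in $t$ shows that $c=0$. So $V^k=\{0\}$ for all $k$, and Lemma~\ref{dec} concludes the proof. \qed

\subsection{Proof of Theorem \ref{B}}
Let $\alpha$ and $\eta$ be as in the last paragraph, and let $\pi$ be the projection of the end onto $\Sigma$. Since $h_t\ge h_0$, the form $\pi^*\eta$ is bounded. With $\chi_l$ as in \eqref{cut},
$$\Big|\int_\Sigma\chi_l\,\alpha_0\wedge\eta\Big|=\Big|\int_{M\setminus D}d\chi_l\wedge\alpha\wedge\pi^*\eta\Big|\le C_\eta\|d\chi_l\|_{L^2}\|\alpha\|_{L^2}\longrightarrow0 .$$
Hence every $V^k$ vanishes. By Lemma~\ref{dec}, this proves the first assertion and \eqref{iso} for $k=0,n$.

If $du\in\cH^1(M)$, then $u$ is harmonic, so
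$$\int_M\chi_l\frac{|du|^2}{1+u^2}=-\int_M\arctan(u)\,\langle d\chi_l,du\rangle\longrightarrow0 .$$
Thus $du=0$, which is the classical Liouville property, and \eqref{iso} holds for $k=1$. Finally $\dim\cH^{n-1}(M)=\dim\cH^1(M)=\dim I^1=\dim I^{n-1}$, so the surjection $\cH^{n-1}(M)\to I^{n-1}$ is bijective. \qed

\section{Parabolic ends with infinite-dimensional $L^2$ cohomology}

We shall build exact $L^2$ forms whose pairing \eqref{pair} is not zero. On each cross-section they are flux tubes around linked spheres. These spheres belong to an infinite chain which shrinks to the point $o$, and the flux is passed along the chain as $t$ grows. Widening a tube lowers the energy of its flux, and adds little volume when the tube is small. Linked flux tubes are the standard example in the theory of helicity \cite{AK}; thick neighbourhoods of linked spheres are also used in \cite{Gu} to estimate Hopf invariants.

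\subsection{A chain of linked spheres}
Fix $k$ with $2\le k\le n-2$. For $i\in\mathbb Z$ let $r_i=2^{-i}$, and let $k_i=k$ for even $i$ and $k_i=n-k$ for odd $i$. We write $\mathbb B^p$ for the closed unit ball of $\R^p$.

\begin{lem}\label{chain}
In the half-space $\{x_1>0\}\subset\R^m$ there are spheres $S_i$ of codimension $k_i$, pairwise disjoint tubular neighbourhoods $T_i$ with diffeomorphisms $(\sigma_i,w_i):T_i\to S_i\times\mathbb B^{k_i}$, and smooth compactly supported $(k_i-1)$-forms $\beta_i$, such that:
\begin{enumerate}
\item The map $x\mapsto x/4$ carries $S_i,T_i,\sigma_i,w_i$ and, up to sign, $r_i^{n/2-k_i}\beta_i$ to the same objects with index $i+2$.
\item On $T_i$ the form $\beta_i$ is a pull-back by $w_i$. The support of $d\beta_i$ lies in $T_i\cap\{|w_i|\le1/2\}$.
\item On $T_i$ the forms $\beta_{i-1}$ and $\beta_{i+1}$ are equal, and are the pull-back by $\sigma_i$ of a top degree form on $S_i$. If $|i-j|\ge2$, then $\beta_j=0$ on $T_i$.
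\item $\big|\int_{\R^m}\beta_{i\pm1}\wedge d\beta_i\big|=2^{n/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Except for the final signs, all choices are made for $i=0,1$ and transported by the powers of $x\mapsto x/4$.

Write $\R^m=\R\times\R^{n-k-1}\times\R^{k-1}$. Let $\Pi_i$ be $\R\times\R^{n-k-1}\times\{0\}$ for even $i$ and $\R\times\{0\}\times\R^{k-1}$ for odd $i$. Then $\Pi_i$ has codimension $k_i-1$ and dimension at least $2$, and $\Pi_i\cap\Pi_{i+1}$ is the $x_1$-axis.

Put $N_i=2^{k_{i+1}}$. In the segment $[r_i,1.1r_i]$ of the axis, choose $N_i$ disjoint segments $[u,u+3e]$. For each of them, assign $[u,u+2e]$ to the index $i$ and $[u+e,u+3e]$ to the index $i+1$. Take the balls of $\Pi_i$ whose diameters are the segments assigned to $i$, and join consecutive ones by thin tubes avoiding the axis. This gives a smoothly embedded closed ball
$$\Omega_i\subset\Pi_i\cap\{0.9r_i<x_1<2.4r_i\}.$$
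Let $S_i=\partial\Omega_i$. These spheres are pairwise disjoint. The sphere $S_i$ meets $\Omega_{i+1}$ transversally at the $N_i$ points $u+2e$. The oriented axis leaves $\Omega_i$ at each of these points, so the intersections all have the same sign. Likewise $S_{i+1}$ meets $\Omega_i$ at the $N_i$ points $u+e$, all with the same sign.

Write $x=z+y$ with $z\in\Pi_i$ and $y\perp\Pi_i$. Let $d_i(z)$ be the signed distance from $z$ to $S_i$, negative inside $\Omega_i$. For small $\delta>0$ set
$$w_i=\frac{(d_i(z),y)}{\delta r_i},\qquad T_i=\{|w_i|\le1\},\qquad T_i'=\{|w_i|<2\},$$
and let $\sigma_i$ be the nearest point projection onto $S_i$. We choose $\delta$ so that the $T_i'$ are pairwise disjoint tubular neighbourhoods and the $2\delta r_i$-neighbourhood of $\Omega_i$ lies in the slab $\{0.8r_i<x_1<3r_i\}$. Two such slabs are disjoint when their indices differ by at least $2$.

Let $f$ be smooth, equal to $1$ on $(-\infty,-1/4]$ and to $0$ on $[1/4,\infty)$. Let $\vartheta_i$ be a top degree form on $\Pi_i^\perp$ of integral $1$, supported in $\{|y|<\delta r_i/4\}$. The form
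$$\tilde\beta_i=f\big(d_i(z)/(\delta r_i)\big)\,\vartheta_i(y)$$
is smooth, satisfies (2), and vanishes on $T_j$ for $|i-j|\ge2$. Its differential has integral $\pm1$ on the fibres of $\sigma_i$. Outside $T_i$ it is a Thom form of $\Omega_i$. Its integrals over $S_{i+1}$ and $S_{i-1}$ are therefore the intersection numbers $\pm N_i$ and $\pm N_{i-1}$.

Let $v_j$ be a volume form of mass $1$ on $S_j$. Since $T'_j$ retracts onto the connected manifold $S_j$, the form $\tilde\beta_i$ is cohomologous to $\pm N_i\,\sigma_{i+1}^*v_{i+1}$ on $T'_{i+1}$ and to $\pm N_{i-1}\,\sigma_{i-1}^*v_{i-1}$ on $T'_{i-1}$. Subtracting differentials of forms compactly supported in $T'_{i\pm1}$, we make it equal to these forms on $T_{i\pm1}$.

Now set $\beta_i=\pm r_i^{k_i-n/2}\tilde\beta_i$. Our choice of $N_i$ gives
$$r_{i+1}^{k_{i+1}-n/2}N_i=r_{i-1}^{k_{i-1}-n/2}N_{i-1}=2^{n/2}r_i^{n/2-k_i}.$$
So on $T_i$ each of $\beta_{i\pm1}$ equals $\pm2^{n/2}r_i^{n/2-k_i}\sigma_i^*v_i$. This proves (4), and choosing the signs inductively gives (3).
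\end{proof}

We place infinitely many chains in $\Sigma$. Choose pairwise disjoint open cones $\Gamma_\nu\subset T_o\Sigma$, $\nu\ge1$, and degrees $k(\nu)$ taking each value in $\{2,\dots,n-2\}$ infinitely often. By (1), the tubes and the supports of the forms of a chain lie in a cone $\{|x|<Cx_1\}$. A linear isomorphism of small norm sends the chain of degree $k(\nu)$ into $\Gamma_\nu$. We compose it with $\exp_o$ and keep the indices $j\ge0$.

We obtain tubes $T_{\nu,j}\subset\{0<\rho\le r_j\}$, and different chains occupy disjoint open subsets of $\Sigma$. We omit $\nu$ when it is fixed. The constants $C_\nu$ below depend only on $h_0$ and on the $\nu$-th chain.

\subsection{Stretching the tubes}
Choose smooth $\phi,\psi:[0,1]\to[0,1]$ such that $\phi=1$ on $[0,1/2]$, $\psi=1$ on the support of $\phi$, and $\psi=0$ near $1$. Given numbers $P_j,Q_j\ge1$, all but finitely many equal to $1$, we add to $h_0$ on each $T_j$ the tensor
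\begin{equation}\label{metric}
\big(P_j^{2/k_j}-1\big)\phi(|w_j|)\,r_j^2|dw_j|^2+\big(Q_j^{2/(m-k_j)}-1\big)\psi(|w_j|)\,|d\sigma_j|^2 .
\end{equation}
Here $|dw_j|^2$ and $|d\sigma_j|^2$ are pull-backs of Euclidean metrics. The resulting metric $h$ is smooth and is nondecreasing in each parameter. Let $\|\cdot\|_h$ be its $L^2$ norm.

\begin{lem}\label{est}
On $T_j$ we have $d\vol_h\le C_\nu P_jQ_j\,d\vol_{h_0}$. Suppose moreover that $i\ge2$, that $Q_j=1$ for $j\ge i-1$, and that $P_j=1$ for $j\ge i+2$. Then
$$\|d\beta_j\|_h^2\le\frac{C_\nu}{r_jP_j}\quad(|j-i|\le1),\qquad\|\beta_{i+1}-\beta_{i-1}\|_h^2\le C_\nu r_i\Big(1+\frac{P_{i-2}}{Q_{i-2}}\Big).$$
\end{lem}

\begin{proof}
By property (1) and scaling,
\begin{equation}\label{flat}
\|\beta_j\|^2_{h_0}\le C_\nu r_j,\qquad\|d\beta_j\|^2_{h_0}\le C_\nu/r_j .
\end{equation}
For the same reason, $h_0$ is equivalent on $T_j$ to $r_j^2|dw_j|^2+|d\sigma_j|^2$, uniformly in $j$. Hence $h$ is uniformly equivalent to
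$$p^{2/k_j}r_j^2|dw_j|^2+q^{2/(m-k_j)}|d\sigma_j|^2,$$
where $p$ and $q$ are functions with $1\le p\le P_j$ and $1\le q\le Q_j$. Moreover $p=P_j$ on the support of $d\beta_j$, and $q=Q_j$ wherever $p>1$. The Jacobian is comparable to $pq$, which gives the first claim.

By (2) and (3), passing from $h_0$ to $h$ multiplies the density $|\eta|^2d\vol$ on $T_j$, up to uniform constants, by
$$\frac qp\ \text{ if }\eta=d\beta_j,\qquad q\,p^{(2-k_j)/k_j}\ \text{ if }\eta=\beta_j,\qquad\frac pq\ \text{ if }\eta=\beta_{j\pm1}.$$
Together with \eqref{flat}, the first factor gives the bound on $d\beta_j$.

Consider now $\eta=\beta_{i+1}-\beta_{i-1}$.
\begin{itemize}
\item On $T_i$, and on $T_j$ for $j\le i-3$, it vanishes by (3).
\item On $T_{i\pm1}$ it equals $\pm\beta_{i\pm1}$. The factor is at most $1$, because $q=1$ and $k_{i\pm1}\ge2$.
\item On $T_{i-2}$ it equals $-\beta_{i-1}$, and the factor is $p/q\le1+P_{i-2}/Q_{i-2}$.
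\end{itemize}
Everywhere else $h=h_0$. The last bound now follows from \eqref{flat}.
\end{proof}

We next let the parameters depend on $t$. A \emph{schedule} consists of:
\begin{itemize}
\item an increasing sequence of positive times $t_i\to\infty$, indexed by $i\ge i_*\geq 1$, with $\tau_i=t_{i+1}-t_i$;
\item a positive right-continuous step function $W$ on $[t_{i_*},\infty)$, with finitely many jumps in each bounded interval;
\item numbers $Q_j\ge1$ for $j>i_*$.
\end{itemize}
The tube $T_j$ will carry flux during $\Delta_j=[t_{j-1},t_{j+2})$. Put $W_j=\max_{\Delta_j}W$. The schedule is \emph{admissible} if
\begin{equation}\label{adm}
\int_{t_{i_*}}^\infty\frac{dt}{W(t)}+\sum_{j>i_*}\frac{r_j+W_j/Q_j}{\tau_{j+2}}<\infty .
\end{equation}
Define nondecreasing functions by
\begin{align*}
P_j(t)&=\begin{cases}1&t<t_{j-1},\\ 1+r_j^{-1}\max\{W(s):s\in\Delta_j,\ s\le t\}&t\ge t_{j-1},\end{cases}\\
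Q_j(t)&=\begin{cases}1&t<t_{j+2},\\ Q_j&t\ge t_{j+2}.\end{cases}
\end{align*}
Thus a tube is widened while it is in use, and lengthened afterwards. Finally let $Y_j(t)=P_j(t)Q_j(t)$ for $t\ge t_{j-1}$, and $Y_j(t)=0$ for $t<t_{j-1}$.

\begin{prop}\label{build}
Take an admissible schedule and integers $j_\nu>i_*$ tending to infinity. There is a smooth nondecreasing family $(h_t)$, equal to $h_0$ for small $t$, such that $\dim\cH^k(M)=\infty$ for $2\le k\le n-2$ and
\begin{equation}\label{jac}
0\le J_t-1\le\sum_\nu C_\nu\sum_{j\ge j_\nu}Y_j(t)\,\mathbf 1_{T_{\nu,j}} .
\end{equation}
The constants $C_\nu$ do not depend on the schedule or on the $j_\nu$.
\end{prop}

\begin{proof}
First define $h_t$ by adding \eqref{metric}, with parameters $P_j(t)$ and $Q_j(t)$, on every $T_{\nu,j}$ with $j\ge j_\nu$. Only finitely many tubes are modified in bounded time. This family is nondecreasing and piecewise constant in $t$, and it satisfies \eqref{jac} by Lemma~\ref{est}.

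Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$c_j(t)=\chi\Big(\frac{t-t_{j-1}}{\tau_{j-1}}\Big)-\chi\Big(\frac{t-t_{j+1}}{\tau_{j+1}}\Big).$$
With the forms of the $\nu$-th chain, define
$$A_\nu=\sum_{j\ge j_\nu,\ j\text{ even}}c_j(t)\,\beta_j,\qquad B_\nu=\sum_{j\ge j_\nu,\ j\text{ odd}}c_j(t)\,\beta_j .$$
These vanish for $t\le t_{j_\nu-1}$, so they extend by zero to smooth forms on $M$. Their differentials have degrees $k(\nu)$ and $n-k(\nu)$.

Let $i\ge j_\nu+2$ and $t\in[t_i,t_{i+1})$. One of the two forms then equals $\beta_i$, and the other equals
$$\beta_{i-1}+\chi\Big(\frac{t-t_i}{\tau_i}\Big)(\beta_{i+1}-\beta_{i-1}).$$
The hypotheses of Lemma~\ref{est} hold, and $r_jP_j(t)\ge W(t)$ for $|j-i|\le1$. Hence
$$\int_{[t_i,t_{i+1}]\times\Sigma}\big(|dA_\nu|^2+|dB_\nu|^2\big)\,d\vol\le C_\nu'\Big(\int_{t_i}^{t_{i+1}}\frac{dt}{W}+\frac{r_{i-2}+W_{i-2}/Q_{i-2}}{\tau_i}\Big),$$
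with $C'_\nu$ independent of $i$. By \eqref{adm}, $dA_\nu$ and $dB_\nu$ are in $L^2$.

We now smooth the jumps of $h_t$, which occur at times $s_1<s_2<\cdots$ tending to infinity. On $[s_l,s_l+\delta_l]$, where $\delta_l<\min(1,s_{l+1}-s_l)$, replace $h_t$ by
$$h_{s_l-}+\chi\big((t-s_l)/\delta_l\big)(h_{s_l}-h_{s_l-}).$$
The new family is smooth, nondecreasing and no larger than the old one, so \eqref{jac} persists. On $[s_l,s_l+\delta_l]\times\Sigma$ only finitely many of the forms $dA_\nu,dB_\nu$ are nonzero, and their energy densities are bounded independently of $\delta_l$. We take $\delta_l$ so small that their total energy there is at most $2^{-l}$. All these forms then remain in $L^2$.

At time $t_i$ we have $c_{i-1}=c_i=1$, and the other $c_j$ vanish. By Stokes' formula and (4),
$$\Big|\int_{D_{t_i}}dA_\nu\wedge dB_\nu\Big|=\Big|\int_{\{t_i\}\times\Sigma}A_\nu\wedge dB_\nu\Big|=2^{n/2}\qquad(i\ge j_\nu+2).$$
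The form $dA_\nu\wedge dB_\nu$ is integrable, so $\int_MdA_\nu\wedge dB_\nu=\pm2^{n/2}$. For $\nu\ne\nu'$ we have $dA_\nu\wedge dB_{\nu'}=0$. By \eqref{pair}, the infinitely many classes $[dA_\nu]$ with $k(\nu)=k$ are linearly independent in $H^k_2(M)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{C}}
The schedule will alternate between fast runs down the chain and long stays at one scale.

There is a nondecreasing step function $G\ge1$ with $\int_0^\infty dt/G<\infty$ and $G=o(F)$. Indeed, choose $a_l\ge1$ with $\int_0^\infty dt/F(\max(t,a_l))\le2^{-l}$, define $1/\tilde G(t)=\sum_l1/F(\max(t,a_l))$, and take $G(t)=\max(1,\tilde G(\lfloor t\rfloor))$.

Choose times $0<u_1<u_2<\cdots$ such that, with $G_l=G(u_l)$,
$$u_{l+1}\ge u_l+3G_l,\qquad F\ge8^lG\ \text{ on }[u_l,\infty).$$
Then choose integers $i_l$ such that $i_1\ge4$, $i_{l+1}\ge i_l+4$, and
$$\omega\ge8^lG_l\ \text{ on }(0,r_{i_l-1}].$$
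Each $i\ge i_*:=i_1+1$ is uniquely of the form $i=i_l+s$ with $1\le s\le i_{l+1}-i_l$. Set
$$\varepsilon_i=2^{-l-s/8},\qquad U_i=2^{-3s/8}G_l,\qquad Q_{i-2}=\varepsilon_i^{-2},\qquad t_{i_l+1}=u_l .$$
For $i_l<i<i_{l+1}$, let $\tau_i=\varepsilon_iU_i$ and let $W=U_i$ on $[t_i,t_{i+1})$. On the remaining interval $[t_{i_{l+1}},u_{l+1})$, let $W=G$. Since $\sum_{s\ge1}2^{-s/2}<3$, this last interval also satisfies $\tau_i\ge\varepsilon_iU_i$. Note that $W\le G$ everywhere.

Let $j=i-2>i_*$, with $i=i_l+s$ as above. We claim that
\begin{equation}\label{claim}
r_j\le U_i,\qquad W_j\le3U_i .
\end{equation}
The first inequality holds because $r_j\le2^{-s}$. For the second, recall that $\Delta_j=[t_{i-3},t_i)$. If $s\ge4$, then $W_j=U_{i-3}=2^{9/8}U_i$. If $s\le3$, then $W_j\le G_l\le2^{9/8}U_i$.

The schedule is admissible, because
$$\int\frac{dt}W\le\sum_i\varepsilon_i+\int\frac{dt}G,\qquad\frac{W_j}{Q_j\tau_i}\le3\varepsilon_i,\qquad\frac{r_j}{\tau_i}\le2^{2-i_l+l-s/2}\le2^{2-3l-s/2}.$$
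Moreover \eqref{claim} gives, for all $t$,
\begin{equation}\label{Y}
r_jY_j(t)\le(r_j+W_j)Q_j\le4^{l+1}2^{-s/8}G_l .
\end{equation}

On $T_{\nu,j}$ we have $\rho\le r_j\le r_{i_l-1}$, so \eqref{Y} gives $Y_j(t)\le2^{2-l}\omega(\rho)/\rho$. The tubes are disjoint and $l\to\infty$ with $j$. Hence \eqref{jac} implies a) as soon as each $j_\nu$ is large enough in terms of $C_\nu$.

For b), let $t\in[u_l,u_{l+1})$. By \eqref{Y}, the indices $j\le i_{l+1}-2$ contribute at most $C4^lG_l$ to $\sum_jr_jY_j(t)$. Any other index with $Y_j(t)\neq0$ satisfies $|j-i_{l+1}|\le1$. For these three indices $Q_j(t)=1$ and $r_jP_j(t)\le1+G(t)$. Therefore
$$\sum_jr_jY_j(t)\le C4^lG(t)\le C2^{-l}F(t).$$
Now $\|\mathbf 1_{T_{\nu,j}}\|_{L^m}\le Cr_j$, and the $\nu$-th term of \eqref{jac} vanishes for $t<t_{j_\nu-1}$. So if $j_\nu$ is large enough, this term has $L^m$ norm at most $2^{-\nu}F(t)$ for all $t$. Summing over $\nu$ gives b), and Proposition~\ref{build} gives c). \qed

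\subsection{Application to polynomial growth}
We prove Corollary~\ref{D}. For a nondecreasing family,
$$\|K_t\|_{L^{m,\infty}}^m\le\|J_t\|_{L^m}^m\le L(t)\,(\max J_t)^{m-1}=O\big(t^{a+(m-1)b}\big).$$
If $a+(m-1)b\le m$, Theorem~\ref{A} applies.

Suppose that $a+(m-1)b>m$. Then $b>1$, since $a\le b$, and we can choose $\kappa>0$ with
$$1+\kappa<b,\qquad1-(m-1)\kappa<a .$$
Take $t_i=2^{i/\kappa}$ for $i\ge1$, so that $r_i=t_i^{-\kappa}$. Take $W=i^2t_i$ on $[t_i,t_{i+1})$, and $Q_j=j^4$. Both $\int_{t_j}^{t_{j+1}}dt/W$ and the general term of the series in \eqref{adm} are $O(j^{-2})$, so this schedule is admissible.

The number $\bar Y_j=\sup_tY_j(t)$ is $O(j^6t_j^{1+\kappa})$. Hence the series
$$\sum_j\bar Y_j\,t_{j-1}^{-b}\qquad\text{and}\qquad\sum_jr_j^m\,\bar Y_j\,t_{j-1}^{-a}$$
converge. Choose $j_\nu\to\infty$ so that both tails from $j_\nu$ on are at most $2^{-\nu}/C_\nu$. Since $Y_j(t)=0$ unless $t_{j-1}\le t$, inequality \eqref{jac} gives
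$$\max J_t\le1+t^b,\qquad L(t)\le L(0)+Ct^a .$$
By Proposition~\ref{build}, $\cH^k(M)$ is infinite-dimensional, so \eqref{iso} fails. \qed

\end{document}
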